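\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\tn}{\widetilde\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
We prove that a compact Einstein almost quaternion hermitian manifold of
dimension eight with closed fundamental four form is quaternionic K\"ahler,
whatever the sign of the scalar curvature. This settles the quaternionic
Goldberg conjecture for compact manifolds, which was known for non-negative
scalar curvature. The same holds for complete manifolds of finite volume.
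Completeness alone is not enough: the complete K\"ahler--Einstein metric on the
tube over any proper convex cone in $\mathbb R^4$, other than the round one,
carries an almost quaternion hermitian structure whose four form is closed and
not parallel. One of these structures is left invariant on a solvable Lie group.
\end{abstract}

\keywords{almost quaternion hermitian structures, closed fundamental four form,
Einstein metrics, quaternionic K\"ahler structures, Goldberg conjecture, tube domains}
\subjclass{53C26, 53C25}

\title[Einstein Metrics and Closed Quaternionic Four Forms]
{Einstein Metrics and Closed Quaternionic Four Forms in Dimension Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

An almost quaternion hermitian manifold of dimension $4n\ge 8$ carries a
fundamental four form $\Omega$. The manifold is quaternionic K\"ahler when
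$\Omega$ is parallel, and then its metric is Einstein. Swann \cite{Sw} showed
that for $n\geq3$ it suffices that $\Omega$ be closed. Dimension eight is
different. Salamon \cite{Sal} found a closed non-parallel $\Omega$ on a compact
nilmanifold, further nilmanifolds appear in \cite{CM}, and there are such forms
on $G_2/SO(4)$ \cite{CMS}. None of these metrics is Einstein.

De Andr\'es, Fern\'andez, Ivanov, Santisteban, Ugarte and Vassilev \cite{AFISUV}
obtained an explicit non-compact family with $d\Omega=0$ from the quaternionic
Heisenberg group. They found that its members are Einstein only when they are
quaternionic K\"ahler, and pointed out that no Einstein example with closed
non-parallel $\Omega$ was known. The problem is the quaternionic counterpart of
Goldberg's conjecture \cite{Gol} that a compact almost K\"ahler Einstein manifold
is K\"ahler, proved by Sekigawa \cite{Sek} for non-negative scalar curvature.
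Recently Fowdar \cite{Fow} proved the analogue of Sekigawa's theorem: a compact
eight manifold with $d\Omega=0$ and $Ric=\lambda g$ is quaternionic K\"ahler if
$\lambda\ge0$, and more generally if $\lambda>-\frac7{24}|T|^2$ wherever the
intrinsic torsion $T$ is not zero. The general case $\lambda<0$ was left open.

Our main result, Theorem~\ref{main}, removes the restriction on $\lambda$.
\emph{A compact eight dimensional almost quaternion hermitian Einstein manifold
with closed fundamental four form is quaternionic K\"ahler.} Compactness can be
weakened to completeness and finite volume. In the Ricci-flat case, completeness
and at most quartic volume growth are enough.

We also show that the examples asked for in \cite{AFISUV} do exist in infinite
volume. By Theorem~\ref{tube}, \emph{every proper open convex cone in
$\mathbb R^4$ which is not round gives a complete Einstein manifold with closed
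non-parallel fundamental four form.} The metric is the K\"ahler--Einstein metric
of Cheng and Yau on the tube over the cone. The positive orthant gives a left
invariant structure on a solvable Lie group isometric to a product of four
hyperbolic planes. We give incomplete Ricci-flat examples as well. For
non-compact almost K\"ahler Einstein manifolds, examples playing the same role
are found in \cite{ADM,NP}.

The proof of the main theorem rests on two divergence formulas, which we derive
with the help of triality (for its use in this geometry see \cite{Witt}). One of
them, Proposition~\ref{second}, is of Sekigawa type. Its ingredients are those of
\cite{Fow}, namely the Yang--Mills equation, the closedness of $\Omega$ and a
divergence cubic in the torsion, and it gives back the theorem of \cite{Fow}.
Compare \cite{CI,Br} for closed $G_2$ structures. The other one,
Proposition~\ref{first}, is the new ingredient. It comes from the Bianchi
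identity of the $sp(1)$-connection, and it was suggested by the Weitzenb\"ock
formulas of quaternionic K\"ahler geometry \cite{Hom}. In the difference of the
two formulas the Einstein constant cancels and a sum of squares remains. These
squares can vanish for a non-zero value of the torsion, and we exclude that case
by a local argument.

\begin{conv}\label{conven}\hfill
\begin{enumerate}
\item[a)] The indices range as follows: $i,j,k,l,m,n\in\{1,2,3\}$,\
$a,b,c,d\in\{4,\dots,8\}$ and $A,B,C,D\in\{1,\dots,8\}$. The permutation symbol is
$\ve_{ijk}$.
\item[b)] Repeated indices are summed, unless we say otherwise.
\item[c)] $\{e_\nu\}$ is a local orthonormal frame. Vectors and 1-forms are
identified by $g=\la\cdot,\cdot\ra$, and $\nabla$ is the Levi-Civita connection.
\item[d)] The squared norm of an indexed quantity is the sum of the squares of all
its components.
\item[e)] Manifolds are connected. The term quaternionic K\"ahler includes the
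locally hyper K\"ahler case.
\end{enumerate}
\end{conv}

\section{Almost quaternion hermitian manifolds in dimension eight}

In this section we describe the torsion and the curvature in a spinor frame.

\subsection{$Sp(2)Sp(1)$ structures and spinors}

Let $(M,g,\mathbb Q)$ be an eight dimensional almost quaternion hermitian
manifold. Thus $\mathbb Q$ is locally spanned by orthogonal almost complex
structures $I_1,I_2,I_3$ with $I_1I_2=-I_2I_1=I_3$, and
\[
\Omega=\omega_i\wedge\omega_i,\qquad \omega_i=g(I_i\cdot,\cdot).
\]
The trace-free symmetric endomorphisms commuting with $\mathbb Q$ form a bundle
$\mathbb P$ of rank five, modelled on the trace-free hermitian quaternionic
$2\times2$ matrices. It has local bases $\gamma_4,\dots,\gamma_8$ with
$\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$ and
$\gamma_4\cdots\gamma_8=\pm1$. The group $Sp(2)Sp(1)$ acts on
$\mathbb Q\oplus\mathbb P$ as $SO(3)\times SO(5)$.

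Put $\Gamma_i=I_i$ and $\Gamma_a=\gamma_a$. Then
$\Gamma_A^*\Gamma_B+\Gamma_B^*\Gamma_A=2\delta_{AB}$. The endomorphisms
$E_{AB}=\Gamma_A^*\Gamma_B-\delta_{AB}=-E_{BA}$ are
\[
E_{ij}=-\ve_{ijk}I_k,\qquad E_{ai}=I_i\gamma_a,\qquad
E_{ab}=\gamma_a\gamma_b\quad(a\neq b).
\]
For $A<B$ they form an orthogonal basis of $so(8)$, in which the $E_{ij}$ span
$sp(1)$ and the $E_{ab}$ span $sp(2)$.

Let $S=\mathbb Q\oplus\mathbb P$, with orthonormal basis $s_A$ corresponding to
$\Gamma_A$, and let $\pi$ be the projection of $S$ onto $\mathbb Q$. Let $S^-$ be
a second copy of $TM$. A vector $u$ acts from $S$ to $S^-$ by
$u\cdot s_A=\Gamma_Au$, and from $S^-$ to $S$ by the transposed map. Then
$u\cdot v+v\cdot u=2\la u,v\ra$, so $S\oplus S^-$ is the spinor bundle, on which
the Clifford algebra acts faithfully. Forms act in the usual way, with
$u\cdot\alpha=u\wedge\alpha+u\lrcorner\,\alpha$. For a form $\alpha$ of even degree
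we write $[\alpha]_{AB}=\la s_A,\alpha\cdot s_B\ra$. For 2-forms we have
\begin{equation}\label{two}
[u\wedge v]_{AB}=\la u,E_{AB}v\ra,\qquad
\alpha(X,Y)=-\tfrac18[\alpha]_{CD}\la E_{CD}X,Y\ra .
\end{equation}
Since $\alpha\cdot\beta+\beta\cdot\alpha=2\alpha\wedge\beta-2\la\alpha,\beta\ra$
for two 2-forms, we also have
\begin{equation}\label{four}
-2[\alpha\wedge\beta]_{ai}=[\alpha]_{aC}[\beta]_{iC}+[\alpha]_{iC}[\beta]_{aC}.
\end{equation}

In a local frame of $TM$ in which the $\Gamma_A$ are constant, write the
Levi-Civita connection form as $\frac14\theta_{AB}E_{AB}$ with
$\theta_{AB}=-\theta_{BA}$. The induced connection on $S$ is
$\nabla s_B=\theta_{AB}s_A$, the one on $S^-$ has connection form
$\frac14\theta_{AB}\Gamma_A\Gamma_B^*$, and the Clifford product is parallel. The
forms $\theta_{ij},\theta_{ab}$ define an $Sp(2)Sp(1)$-connection $\tn$. The
remaining forms
\[
x_{ia}=\theta_{ai}
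\]
make up the intrinsic torsion $x$, a section of $TM\otimes\mathbb Q\otimes\mathbb P$.
The structure is quaternionic K\"ahler exactly when $x=0$. We have
\begin{equation}\label{xi}
\nabla=\tn+\xi\ \text{ on }TM,\qquad \nabla=\tn-\xi\ \text{ on }S^-,\qquad
\xi_X=\tfrac12x_{ia}(X)I_i\gamma_a .
\end{equation}
The next lemma is Swann's description \cite{Sw} of the torsion of a closed four
form, in the present notation.

\begin{lemma}\label{closed}
The form $\Omega$ is closed if and only if $e_\nu\cdot\nabla_{e_\nu}\pi=0$, that is,
\begin{equation}\label{con}
I_ix_{ia}=0,\qquad \gamma_ax_{ia}=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $[\omega_i]_{AB}=\frac12\tr(I_iE_{AB})$, which is $4\ve_{iAB}$ for
$A,B\le3$ and zero otherwise. Hence $\Omega=\omega_i\cdot\omega_i+12$ acts on $S$
as $12-32\pi$. On $S^-$ it acts as a scalar by Schur's lemma, and the scalar is
zero because four forms act with zero trace. Therefore
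$d\Omega-\delta\Omega=e_\nu\cdot\nabla_{e_\nu}\Omega$ vanishes if and only if
$e_\nu\cdot\nabla_{e_\nu}\pi=0$. As $\Omega$ is self-dual, this is equivalent to
$d\Omega=0$. Finally, $(\nabla_X\pi)s_i=x_{ia}(X)s_a$ and
$(\nabla_X\pi)s_a=x_{ia}(X)s_i$, which gives \eqref{con}.
\end{proof}

In the rest of this section we assume $d\Omega=0$. Multiplying the first equation
of \eqref{con} by $I_k$ gives
\begin{equation}\label{rot}
\ve_{kij}I_jx_{ia}=x_{ka},\qquad I_ix_{ja}-I_jx_{ia}=-\ve_{ijk}x_{ka}.
\end{equation}
From $E_{AC}=\delta_{AC}-\Gamma_C^*\Gamma_A$ and \eqref{con} we get
\begin{equation}\label{rules}
E_{ik}x_{ib}=x_{kb},\quad E_{ic}x_{ib}=0,\qquad E_{ac}x_{ja}=x_{jc},\quad E_{ak}x_{ja}=0 .
\end{equation}
Commuting $I_j$ and $\gamma_b$ to the left and using \eqref{con}, we find
\begin{equation}\label{P}
\la x_{jb},LI_j\gamma_bx_{ia}\ra=
\begin{cases}0,& L=I_k,\ \gamma_c\text{ or }\gamma_c\gamma_d,\\
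-4\la x_{ia},x_{kc}\ra,& L=I_k\gamma_c.\end{cases}
\end{equation}
Also $\xi_{e_\nu}e_\nu=0$, so every vector field $V$ satisfies
\begin{equation}\label{div}
\dv V=\la\tn_{e_\nu}V,e_\nu\ra .
\end{equation}

\subsection{Quadratic expressions in the torsion}

We set
\begin{gather*}
G_{ia,jb}=\la x_{ia},x_{jb}\ra,\qquad h_{ij}=G_{ia,ja},\qquad \ell_{ab}=G_{ia,ib},
\qquad \rho=|x|^2=h_{ii},\\
p^m_{ab}=\ve_{mij}G_{ia,jb},\qquad H^c_{ij}=\la x_{ia},\gamma_cx_{ja}\ra,\qquad t^c=H^c_{ii},\\
\sigma_{ij}=\rho\,\delta_{ij}-2h_{ij},\qquad \sigma^c_{ij}=t^c\delta_{ij}-2H^c_{ij}.
\end{gather*}
The matrices $h,\ell,H^c$ are symmetric, $p^m$ is skew-symmetric, and
$G_{ia,jb}G_{ja,ib}=|G|^2-|p|^2$.

Let $\chi$ be the off-diagonal part of $\theta$, so $\chi_{ai}=-\chi_{ia}=x_{ia}$.
The matrix of 2-forms $\mu=-\chi\wedge\chi$ is block diagonal, with
$\mu_{ij}=x_{ia}\wedge x_{ja}$ and $\mu_{ab}=x_{ia}\wedge x_{ib}$. For $L=1$ or
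$L=\gamma_c$, equations \eqref{rot} give
\[
\ve_{mij}\la x_{ia},LI_nx_{ja}\ra=\delta_{mn}\la x_{ia},Lx_{ia}\ra-2\la x_{ma},Lx_{na}\ra .
\]
They also give $\la x_{ka},I_mx_{kb}\ra=-p^m_{ab}$. Hence
\begin{equation}\label{mu}
[\mu_{ij}]_{kl}=-\tfrac12\ve_{ijm}\ve_{kln}\sigma_{mn},\qquad
[\mu_{ij}]_{ck}=\tfrac12\ve_{ijm}\sigma^c_{mk},\qquad
[\mu_{ab}]_{kl}=\ve_{klm}p^m_{ab}.
\end{equation}

\begin{lemma}\label{fierz}
We have
$\ |H|^2-\frac12|t|^2=\frac12\rho^2-|h|^2+2|\ell|^2+2|p|^2-4|G|^2$.
\end{lemma}

\begin{proof}
Let $w_{ik}=x_{ia}\cdot x_{ka}=h_{ik}+\mu_{ik}$. We compute
$W=\la w_{ik}\cdot s_j,w_{jk}\cdot s_i\ra$ in two ways.

First, $W=\la x_{ka}\cdot s_j,\,x_{ia}\cdot x_{jb}\cdot x_{kb}\cdot s_i\ra$. Move
$x_{ia}$ to the right and use $x_{ia}\cdot s_i=0$ to obtain
\[
W=2G_{ia,jb}\la x_{ka}\cdot s_j,x_{kb}\cdot s_i\ra
-2G_{ia,kb}\la x_{ka}\cdot s_j,x_{jb}\cdot s_i\ra .
\]
The first inner product is $\delta_{ij}\ell_{ab}-\ve_{ijm}p^m_{ab}$ by \eqref{mu}.
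The second is $2G_{ib,ka}$, because $x_{jb}\cdot s_j=0$. Thus
$W=2|\ell|^2-2|p|^2-4(|G|^2-|p|^2)$.

Second, $W=[w_{ik}]_{Cj}[w_{jk}]_{Ci}$. By \eqref{mu}, the terms with $C\ge4$ add up to
\[
\tfrac14\ve_{ikm}\ve_{jkn}\sigma^c_{mj}\sigma^c_{ni}
=\tfrac14\big(\sigma^c_{mn}\sigma^c_{mn}-|t|^2\big)=|H|^2-\tfrac12|t|^2 .
\]
For $C=l\le3$ we have $[w_{ik}]_{lj}=h_{ik}\delta_{lj}+[\mu_{ik}]_{lj}$. Here
$[\mu_{jk}]_{ji}=-h_{ik}$ by \eqref{rules}, and
$[\mu_{ik}]_{lj}[\mu_{jk}]_{li}=\frac12|\sigma|^2=2|h|^2-\frac12\rho^2$ by
\eqref{mu}. So these terms add up to
$|h|^2-2|h|^2+2|h|^2-\frac12\rho^2=|h|^2-\frac12\rho^2$. Comparing the two values
of $W$ proves the lemma.
\end{proof}

\subsection{Torsion and curvature}

Let $\Theta=d\theta+\theta\wedge\theta$ be the curvature of $S$ and put
$K_{ABCD}=\frac12[\Theta_{AB}]_{CD}$. The following lemma expresses the invariance
of Einstein curvature tensors under triality.

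\begin{lemma}\label{trial}
If $Ric=\lambda g$, then $K$ has all the symmetries of a Riemannian curvature
tensor, including the first Bianchi identity, and $K_{ABAD}=\lambda\delta_{BD}$.
\end{lemma}

\begin{proof}
By \eqref{two},
$\la R(X,Y)u,v\ra=-\frac1{16}K_{ABCD}\la E_{CD}X,Y\ra\la E_{AB}u,v\ra$, so
$K_{ABCD}=K_{CDAB}$. The standard identity
$e_\nu\cdot R^S(X,e_\nu)s=-\frac12Ric(X)\cdot s$, taken for $s=s_B$, reads
$K_{ABCD}\Gamma_AE_{CD}=2\lambda\Gamma_B$. For distinct $A,C,D$ the product
$\Gamma_AE_{CD}$ is totally skew-symmetric in the three indices. These $56$
products and the eight $\Gamma_D$ form a basis of $End(TM)$. Comparing
coefficients gives the Bianchi identity and the trace.
\end{proof}

Let $N_{ia}$ be the endomorphism $X\mapsto(\tn_Xx)_{ia}$, and write
$N_{ia}(L)=\tr(LN_{ia})$. We define
\[
Y^a_{ik}=-\tfrac12N_{ia}(I_k),\qquad Z_{ia,kc}=\tfrac12N_{ia}(I_k\gamma_c).
\]
The symmetric and skew-symmetric parts of $Y^a_{ik}$ in $i,k$ are denoted by $Y^+$
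and $Y^-$.

\begin{prop}\label{curv}
Suppose that $d\Omega=0$ and $Ric=\lambda g$. Then
\begin{itemize}
\item[a)] $Y^a_{ii}=0$ and $N_{ia}(\gamma_b)=0$. The tensor $Z_{ia,kc}$ is symmetric
and trace-free both in $i,k$ and in $a,c$.
\item[b)] With $\kappa_{mn}=\frac12(\lambda+\rho)\delta_{mn}-h_{mn}$ we have
\begin{gather}
K_{aikl}=\ve_{klm}Y^a_{im},\qquad K_{aick}=Z_{ia,kc}-G_{ia,kc},\qquad
K_{aicd}=\tfrac12N_{ia}(E_{cd}),\label{K1}\\
K_{ijkl}=\ve_{ijm}\ve_{kln}\kappa_{mn},\qquad K_{ijab}=-\ve_{ijm}p^m_{ab}.\label{K2}
\end{gather}
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{xi}, $\Theta_{ai}=e_\nu\wedge(N_{ia}e_\nu+\xi_{e_\nu}x_{ia})$. Hence
\[
2K_{aiCD}=N_{ia}(E_{CD})+\tfrac12\la x_{jb},E_{CD}I_j\gamma_bx_{ia}\ra ,
\]
and \eqref{K1} follows from \eqref{P}.

Differentiating \eqref{con} gives
\begin{equation}\label{dcon}
I_iN_{ia}=0,\qquad\gamma_aN_{ia}=0 .
\end{equation}
So $Y^a_{ii}=0$ and both traces of $Z$ vanish. Multiply the first equation by
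$\gamma_bI_j$ and take the trace to get $N_{ja}(\gamma_b)=2\ve_{jik}Z_{ia,kb}$.
Since $Z_{ia,kb}=Z_{kb,ia}$ by \eqref{K1} and Lemma~\ref{trial}, this expression
is skew-symmetric in $a,b$. Multiply the second equation by $\gamma_b\gamma_c$,
$b\ne c$, and take the trace to get
\[
N_{ic}(\gamma_b)-N_{ib}(\gamma_c)=-\sum_{a\neq b,c}N_{ia}(\gamma_b\gamma_c\gamma_a).
\]
As $\gamma_4\cdots\gamma_8=\pm1$, the right hand side is, up to sign, twice the
cyclic sum of $K_{a_1ia_2a_3}$ over the three indices $a_1,a_2,a_3$ different from
$b,c$. This vanishes by the Bianchi identity. So $N_{ja}(\gamma_b)$ is also
symmetric in $a,b$, and therefore zero. It follows that $Z$ is symmetric in $i,k$,
and then in $a,c$. This proves a).

Next, $K_{ijil}=\lambda\delta_{jl}-K_{ajal}=\lambda\delta_{jl}+h_{jl}$. A curvature
tensor in dimension three is determined by its Ricci tensor, which gives the first
formula of \eqref{K2}. The second follows from $K_{ijab}=K_{iajb}-K_{ibja}$,
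\eqref{K1} and a).
\end{proof}

\section{Examples}

Here we construct Einstein structures with closed non-parallel four form. This
section is independent of the following ones.

Let $\varphi(y)$ be a function with positive definite Hessian $\varphi_{rs}$ on a
domain $\mathcal C\subset\mathbb R^4$, where $r,s=1,\dots,4$. On the tube
$\mathbb R^4\times\mathcal C$, with complex coordinates $u^r+\sqrt{-1}\,y^r$,
consider the K\"ahler structure
\begin{equation}\label{kahler}
g=\varphi_{rs}(du^rdu^s+dy^rdy^s),\qquad \omega=\varphi_{rs}\,du^r\wedge dy^s .
\end{equation}
Its Ricci tensor is $-\frac12(\log\det\varphi'')_{rs}(du^rdu^s+dy^rdy^s)$. Given an
oriented orthonormal coframe $f^0,\dots,f^3$ of $\varphi_{rs}dy^rdy^s$, we let
$e^0,\dots,e^3$ be the forms obtained by replacing each $dy^r$ with $du^r$. Then
$\omega=e^0\wedge f^0+e^i\wedge f^i$. We abbreviate $e^{jk}=e^j\wedge e^k$ and so on.
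In this section $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and $\Sigma$ is the
cyclic sum.

A constant vector field $X=X^r\partial_{u^r}$ is Killing. If it preserves a parallel
four form $\Omega$, then $\nabla X$ annihilates $\Omega$, which means that
\begin{equation}\label{kill}
dX^\flat=-\varphi'''(X,\partial_r,\partial_s)\,du^r\wedge dy^s\ \in\ sp(2)\oplus sp(1).
\end{equation}

\subsection{Complete Einstein structures from convex cones}

Let $\mathcal C\subset\mathbb R^4$ be an open convex cone which is proper, i.e., its
closure contains no line. We call $\mathcal C$ round if it is linearly equivalent
to $\{y^1>|(y^2,y^3,y^4)|\}$. We use the following theorem of Cheng and Yau
\cite{CY1,CY2}, in the form stated in \cite[Section 1]{Fox}. There is a unique
smooth convex function $\varphi$ on $\mathcal C$ such that
\begin{equation}\label{MA}
\det\varphi''=e^{2\varphi},\qquad \varphi\to+\infty\ \text{ at }\partial\mathcal C,
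\end{equation}
and $\varphi_{rs}dy^rdy^s$ is a complete Riemannian metric. It satisfies
$\varphi(\tau y)=\varphi(y)-4\log\tau$ for $\tau>0$.

The homogeneity gives $\varphi_ry^r=-4$, $\varphi_{rs}y^s=-\varphi_r$ and
$\varphi'''(y,\cdot,\cdot)=-2\varphi''$. Hence $f^0=-\frac12d\varphi$ is a unit form,
dual to $\frac12y^r\partial_{y^r}$. Complete it to a local coframe as above and set
\begin{equation}\label{om}
\omega_i=-f^0\wedge e^i+e^{jk}+e^0\wedge f^i+f^{jk}.
\end{equation}
This is the standard quaternionic triple in the orthonormal coframe
$(-f^0,e^1,e^2,e^3;\ e^0,f^1,f^2,f^3)$. A rotation of the $f^i$ rotates the
$\omega_i$, so \eqref{om} defines a global structure $\mathbb Q$.

\begin{thrm}\label{tube}
Let $\mathcal C\subset\mathbb R^4$ be a proper open convex cone, and equip
$\mathbb R^4\times\mathcal C$ with the almost quaternion hermitian structure
\eqref{kahler}, \eqref{MA}, \eqref{om}. Then
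\begin{itemize}
\item[a)] The metric is complete and Einstein, $Ric=-g$, and $\Omega$ is closed.
\item[b)] If $\mathcal C$ is not round, the structure is not quaternionic K\"ahler.
\end{itemize}
\end{thrm}

\begin{proof}
The Einstein equation follows from \eqref{MA}. A curve of finite length projects
into a compact subset of $\mathcal C$, over which $g$ is equivalent to the Euclidean
metric. So $g$ is complete.

By \eqref{MA}, $e^{0123}=e^\varphi du^{1234}$ and $f^{0123}=e^\varphi dy^{1234}$.
Consider the forms
\begin{align*}
\alpha&=f^0\wedge e^{123}+e^0\wedge\Sigma f^i\wedge e^{jk}
=e^\varphi dy^r\wedge(\partial_{u^r}\lrcorner\, du^{1234}),\\
\beta&=e^0\wedge f^{123}+f^0\wedge\Sigma e^i\wedge f^{jk}
=e^\varphi du^r\wedge(\partial_{y^r}\lrcorner\, dy^{1234}).
\end{align*}
Squaring \eqref{om} gives
\[
\Omega=-\omega^2-2(4f^0\wedge e^{123}-\alpha)-2(\beta-4e^0\wedge f^{123}).
\]
From $e^{123}=\frac12e^\varphi y^r\partial_{u^r}\lrcorner\, du^{1234}$ we get
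$de^{123}=-2f^0\wedge e^{123}+\frac12\alpha$, so the first bracket is exact. From
$f^{123}=\frac12e^\varphi y^r\partial_{y^r}\lrcorner\, dy^{1234}$ and
$e^0=-\frac12\varphi_rdu^r$ we get
\[
df^{123}=0,\qquad de^0=\tfrac12\omega,\qquad d\beta=2e^0\wedge f^{0123}.
\]
So the second bracket is closed. This proves a).

Suppose that $\Omega$ is parallel. Fix a point and $l\in\{1,2,3\}$, and let $X$ be
the constant field dual to $e^l$ at that point. Then \eqref{kill} reads
\[
(e^0\wedge f^l-f^0\wedge e^l)-C_{lmn}\,e^m\wedge f^n\ \in\ sp(2)\oplus sp(1),
\]
where $C_{lmn}$ are the components of $\varphi'''$ along the level set of $\varphi$.
The bracket is half the sum of $\omega_l$ and of a form which is anti-self-dual on
each of the two quaternionic lines of the coframe. Thus it lies in
$sp(2)\oplus sp(1)$, and so does $C_{lmn}e^m\wedge f^n$. The latter form interchanges
the two lines. It is therefore orthogonal to $sp(1)$, and so commutes with
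$\mathbb Q$. It annihilates the vector dual to $f^0$, hence the whole first line.
We conclude that $C_{lmn}=0$.

The function $\psi=e^{-\varphi/2}$ is homogeneous of degree two, so
$\psi'''(y,\cdot,\cdot)=0$. On vectors tangent to a level set,
$\psi'''=-\frac12\psi\varphi'''=0$. Hence $\psi$ is a quadratic form. Its Hessian
$\frac12\psi\,(2f^0\otimes f^0-\varphi'')$ is Lorentzian, and $\psi$ is positive on
$\mathcal C$ and zero on $\partial\mathcal C$. So $\mathcal C$ is round, which proves b).
\end{proof}

\subsection{A left invariant example}\label{poly}

For the positive orthant, $\varphi=-\sum_r\log y^r$. The tube is the solvable Lie
group with left invariant orthonormal coframe $a^r=du^r/y^r$, $b^r=dy^r/y^r$ and
structure equations
\[
da^r=a^r\wedge b^r,\qquad db^r=0\qquad\text{(no summation)}.
\]
Orient $\mathbb R^4$ by the coframe
\begin{align*}
f^0&=\tfrac12(b^1+b^2+b^3+b^4),& f^1&=\tfrac12(b^1+b^2-b^3-b^4),\\
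f^2&=\tfrac12(b^1-b^2+b^3-b^4),& f^3&=\tfrac12(b^1-b^2-b^3+b^4),
\end{align*}
and let $e^0,\dots,e^3$ be the same combinations of the $a^r$. By
Theorem~\ref{tube}, the forms \eqref{om} define a left invariant structure with
closed non-parallel four form. The metric is the product of four hyperbolic planes.
It is reducible and not Ricci-flat, so it admits no quaternionic K\"ahler structure
at all \cite[Chapter 14]{Bes}.

\subsection{Ricci-flat examples}

\begin{prop}\label{flat}
Suppose that $\det\varphi''=1$ on a domain $\mathcal C\subset\mathbb R^4$. The
Ricci-flat metric \eqref{kahler} and the forms
$\omega_i=e^{0i}+e^{jk}+f^{0i}+f^{jk}$ define a structure with closed fundamental
four form. It is not quaternionic K\"ahler unless $\varphi$ is a quadratic polynomial.
\end{prop}

\begin{proof}
An $SO(4)$ change of the coframe rotates the $\omega_i$, so the structure is well
defined. We have
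\[
\Omega=-\omega^2+6e^{0123}+6f^{0123}+2\,\Sigma\,(e^{0i}\wedge f^{jk}+f^{0i}\wedge e^{jk}).
\]
The last three terms are multiples of the components of bidegree $(4,0)$, $(0,4)$
and $(2,2)$ in $(du,dy)$ of the form
\[
(e^0+f^0)\wedge\dots\wedge(e^3+f^3)=(du^1+dy^1)\wedge\dots\wedge(du^4+dy^4).
\]
So $d\Omega=0$. If $\Omega$ is parallel, the form \eqref{kill} interchanges the two
quaternionic lines, and so commutes with $\mathbb Q$ as before. Then
$\varphi'''(X,\cdot,\cdot)$ is a symmetric endomorphism of $\mathbb H$ commuting with
the left multiplications, hence a scalar. It is trace-free because
$\det\varphi''=1$. Thus $\varphi'''=0$.
\end{proof}

An explicit solution on $\{y^1>0\}$ is
$\varphi=\frac16(y^1)^3+\frac{(y^2)^2}{2y^1}+\frac12(y^3)^2+\frac12(y^4)^2$. Its
metric is not complete.

\section{Divergence formulas}

Throughout this section $d\Omega=0$ and $Ric=\lambda g$. The vector fields below are
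invariant contractions, so they are globally defined. We write
$Y\cdot H=Y^c_{ij}H^c_{ij}$ and $Z\cdot G=Z_{ia,kc}G_{ia,kc}$.

\subsection{The formula given by the $sp(1)$-connection}

The curvature of $\tn$ on $S$ consists of the diagonal blocks of $\Theta+\mu$. Its
$sp(1)$-part is described by the 2-forms
$F_m=\frac12\ve_{mij}(\Theta_{ij}+\mu_{ij})$. By \eqref{mu} and
Proposition~\ref{curv},
\begin{equation}\label{F}
[F_m]_{kl}=\ve_{kln}\big((\lambda+\tfrac12\rho)\delta_{mn}-h_{mn}\big),\qquad
[F_m]_{ck}=2Y^c_{km}+\tfrac12t^c\delta_{mk}-H^c_{mk},
\end{equation}
while $[F_m]_{ab}$ is quadratic in $x$. Define a vector field $V_1$ by
\[
\la V_1,X\ra=\la X\cdot F_m\cdot s_b,\,x_{mb}\ra=[F_m]_{Ab}\la\Gamma_AX,x_{mb}\ra ,
\]
where $x_{mb}$ is regarded as a section of $S^-$.

\begin{prop}\label{first}
We have
\[
\dv V_1=-4|Y^+|^2+4|Y^-|^2+\lambda\rho+\rho^2-2|h|^2-4|G|^2+2|p|^2+2|\ell|^2 .
\]
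\end{prop}

\begin{proof}
Define $\Phi_m:S\to S^-$ by $\Phi_ms_b=x_{mb}$ and $\Phi_ms_j=0$, so that
$\la V_1,X\ra=\la X\cdot F_m\cdot s_B,\Phi_ms_B\ra$. We differentiate with $\tn$ on
the index $m$ and with the Levi-Civita connection otherwise.

By the Bianchi identity for the connection on $\mathbb Q$, the 3-form part of
$e_\nu\cdot\nabla_{e_\nu}F_m$ vanishes. What remains is a vector $w_m$, and
$\la w_m\cdot s_b,x_{mb}\ra=\la w_m,\gamma_bx_{mb}\ra=0$. Hence
\[
\dv V_1=[F_m]_{AB}\la\Gamma_Ae_\nu,(\nabla_{e_\nu}\Phi_m)s_B\ra .
\]
By \eqref{xi}, $(\nabla_X\Phi_m)s_b=N_{mb}X-\xi_Xx_{mb}$ and
$(\nabla_X\Phi_m)s_j=-x_{jc}(X)x_{mc}$. The term containing $\xi$ drops out by
\eqref{P}, and we obtain
\[
\dv V_1=[F_m]_{Ab}N_{mb}(\Gamma_A^*)-[F_m]_{Aj}\la\Gamma_Ax_{jc},x_{mc}\ra .
\]
Now $N_{mb}(\gamma_a)=0$ and $N_{mb}(I_i^*)=2Y^b_{mi}$, so
\[
\dv V_1=-[F_m]_{ck}\big(2Y^c_{mk}+H^c_{mk}\big)-[F_m]_{ij}\la I_ix_{jc},x_{mc}\ra .
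\]
Insert \eqref{F} and use $Y^c_{ii}=0$ and \eqref{rot}. The terms $Y\cdot H$ cancel,
leaving
\[
\dv V_1=-4Y^c_{km}Y^c_{mk}+|H|^2-\tfrac12|t|^2+\lambda\rho+\tfrac12\rho^2-|h|^2 .
\]
Lemma~\ref{fierz} completes the proof.
\end{proof}

\subsection{The formula of Sekigawa type}

Define $V_2=V'-V''$, where
\begin{align*}
\la V',X\ra&=\tfrac14\la X\cdot\Theta_{CD}\cdot s_B,\ \chi_{CD}\cdot\pi s_B\ra
=K_{ckAj}\la\Gamma_AX,I_jx_{kc}\ra,\\
\la V'',X\ra&=-2\,[X\wedge x_{ja}\wedge x_{jb}\wedge x_{ib}]_{ai}.
\end{align*}

\begin{prop}\label{second}
We have
\[
\dv V_2=4|Y|^2+2|Z|^2+\lambda\rho-\rho^2+4|h|^2+2|G|^2+2|p|^2 .
\]
\end{prop}

\begin{proof}
We begin with $V'$, in which $\Theta$, $\pi$ and $\chi$ have to be differentiated.
The curvature of an Einstein metric is closed and coclosed, so
$e_\nu\cdot(\nabla_{e_\nu}\Theta)_{CD}=0$. The derivative of $\pi$ contributes a
multiple of
\[
\big\la\Theta_{CD}\cdot s_B,\ 2\chi_{CD}(e_\nu)(\nabla_{e_\nu}\pi)s_B
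-\chi_{CD}\cdot e_\nu\cdot(\nabla_{e_\nu}\pi)s_B\big\ra .
\]
The first term is zero since 2-forms act skew-symmetrically and $\nabla_{e_\nu}\pi$
is symmetric. The second is zero by Lemma~\ref{closed}. Finally,
$e_\nu\cdot(\nabla_{e_\nu}\chi)_{CD}$ is the sum of a scalar, which does not
contribute, and of $(d^\nabla\chi)_{CD}$. Here
$d^\nabla\chi=d\chi+\theta\wedge\chi+\chi\wedge\theta$ is the off-diagonal part of
$\Theta$ minus $2\mu$. Therefore
\[
\dv V'=2K_{ckAj}K_{ckAj}-K_{CDAj}[\mu_{CD}]_{Aj}.
\]
By \eqref{K1} the first term is $4|Y|^2+2|Z-G|^2$. By \eqref{mu}, \eqref{K1} and
\eqref{K2} the four parts of the second term are
\begin{align*}
-K_{klij}[\mu_{kl}]_{ij}&=2\kappa_{mn}\sigma_{mn}=\lambda\rho-\rho^2+4|h|^2,&
-K_{klaj}[\mu_{kl}]_{aj}&=2\,Y\cdot H,\\
-K_{cdij}[\mu_{cd}]_{ij}&=2|p|^2,&
-K_{cdaj}[\mu_{cd}]_{aj}&=-\Lambda,
\end{align*}
where the last equation defines $\Lambda$. Thus
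\begin{equation}\label{Vp}
\dv V'=4|Y|^2+2|Z-G|^2+\lambda\rho-\rho^2+4|h|^2+2|p|^2+2\,Y\cdot H-\Lambda .
\end{equation}

We turn to $V''$. Let $\zeta_{ia}=e_\nu\wedge N_{ia}e_\nu$ and
$K'_{aiCD}=\frac12[\zeta_{ia}]_{CD}=\frac12N_{ia}(E_{CD})$. By \eqref{K1}, $K'$ agrees
with $K$ except that $K'_{aick}=-K'_{aikc}=Z_{ia,kc}$. From \eqref{div},
\[
\dv V''=-2\big[\zeta_{ja}\wedge x_{jb}\wedge x_{ib}-\zeta_{jb}\wedge x_{ja}\wedge x_{ib}
+\zeta_{ib}\wedge x_{ja}\wedge x_{jb}\big]_{ai}.
\]
By \eqref{four} this equals $2(T_1-T_2+T_3)$, where
\begin{align*}
T_1&=K'_{ajaC}\la x_{jb},E_{iC}x_{ib}\ra+K'_{ajiC}\la x_{jb},E_{aC}x_{ib}\ra,\\
T_2&=K'_{bjaC}\la x_{ja},E_{iC}x_{ib}\ra+K'_{bjiC}\la x_{ja},E_{aC}x_{ib}\ra,\\
T_3&=K'_{biaC}\la x_{ja},E_{iC}x_{jb}\ra+K'_{biiC}\la x_{ja},E_{aC}x_{jb}\ra .
\end{align*}
We evaluate these with \eqref{rules} and Proposition~\ref{curv} a). The first term of
$T_1$ and the second term of $T_3$ involve only traces of $Z$, and vanish. In the
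second term of $T_1$ the part $C\ge4$ vanishes because $Z$ is symmetric, so by
\eqref{rot}
\[
T_1=\ve_{ikm}Y^a_{jm}\la x_{jb},\gamma_aI_kx_{ib}\ra=Y\cdot H .
\]
Each of the two terms of $T_2$ equals $Z\cdot G$. In the first term of $T_3$ the part
$C\le3$ vanishes because $Z$ is symmetric. The Bianchi identity
$K_{biac}-K_{aibc}=K_{ciab}$ then gives
\[
T_3=-K_{biac}[\mu_{ab}]_{ci}=-\tfrac12K_{ciab}[\mu_{ab}]_{ci}=-\tfrac12\Lambda .
\]
Hence $\dv V''=2\,Y\cdot H-4\,Z\cdot G-\Lambda$. Subtracting this from \eqref{Vp}
proves the proposition.
\end{proof}

\begin{rmrk}
We have $|h|^2\ge\frac13\rho^2$, and $|G|^2\ge\frac18\rho^2$ because $G$ has rank at
most eight. So $\dv V_2\ge\rho\,(\lambda+\frac7{12}\rho)$. The intrinsic torsion of
\cite{Fow} is $T=\xi$, with $|T|^2=2\rho$. Integrating over a compact manifold gives
the result of \cite{Fow} quoted in the Introduction, with the same constant.
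\end{rmrk}

\subsection{The difference}

Put $G^0_{ia,jb}=G_{ia,jb}-\frac13\delta_{ij}\ell_{ab}$ and
$h^0_{ij}=h_{ij}-\frac13\rho\,\delta_{ij}$. Then $|G^0|^2=|G|^2-\frac13|\ell|^2$ and
$|h^0|^2=|h|^2-\frac13\rho^2$. When we subtract Proposition~\ref{first} from
Proposition~\ref{second}, the terms in $\lambda$, $Y^-$ and $p$ cancel, and we obtain

\begin{thrm}\label{key}
On an eight dimensional almost quaternion hermitian Einstein manifold with closed
fundamental four form,
\begin{equation}\label{keyeq}
\dv(V_2-V_1)=8|Y^+|^2+2|Z|^2+6|G^0|^2+6|h^0|^2 .
\end{equation}
\end{thrm}

\section{Einstein structures of finite volume}

\subsection{The case of equality}

The equation $G^0=0$ has non-zero solutions $x$ of \eqref{con}, so \eqref{keyeq} does
not force $x=0$ algebraically. The following local statement closes this gap.

\begin{prop}\label{equal}
Suppose that $d\Omega=0$, $Ric=\lambda g$, and that $Y^+$, $Z$ and $G^0$ vanish
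identically. Then $x=0$.
\end{prop}

\begin{proof}
Suppose that the open set $U=\{x\neq0\}$ is not empty. We show that $\tn x=0$ on $U$
and then reach a contradiction. Let $\mathbb H$ denote the real span of
$1,I_1,I_2,I_3$. By Proposition~\ref{curv} a) and $Z=0$,
\begin{equation}\label{orth}
N_{ia}(q\gamma_b)=0\qquad\text{for all }q\in\mathbb H .
\end{equation}

\emph{Step 1. A normal form for $x$.} The Gram matrix $G=\frac13\delta\otimes\ell$ has
rank at most eight, so $\ell$ has rank at most two. Rank one is excluded by
$\gamma_ax_{ia}=0$. Hence near any point of $U$ we can choose the $\gamma_a$ smoothly
so that $x_{ia}=0$ for $a\ge6$. Put $J=\gamma_4\gamma_5$ and $y_i=x_{i4}$. Then
$x_{i5}=Jy_i$ by \eqref{con}. The complex structure $J$ commutes with
$\mathbb H$ and with $\gamma_6,\gamma_7,\gamma_8$, and anticommutes with
$\gamma_4,\gamma_5$. We regard $TM$ as a complex vector bundle by means of $J$, with
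hermitian product $(u,v)=\la u,v\ra+\sqrt{-1}\la u,Jv\ra$. The equation $G^0=0$
becomes $(y_i,y_j)=\frac16\rho\,\delta_{ij}$.

Fix a point, and let $v_0$ be a unit vector hermitian orthogonal to the $y_i$. By
\eqref{con} and \eqref{rot}, $\la y_i,JI_ky_i\ra=-\ve_{kil}\la y_i,Jy_l\ra=0$. Since
$JI_k$ is trace-free and commutes with $J$, it follows that $\la v_0,JI_kv_0\ra=0$.
So $v_0$ and $v_k=I_kv_0$ form a unitary basis, and $y_i=c_{ik}v_k$ with $(c_{ik})$ a
multiple of a unitary matrix. The equation $I_iy_i=0$ says that this matrix is
symmetric and trace-free. Its real and imaginary parts therefore commute, and after a
constant rotation of the $I_i$ it is diagonal. At our point we then have
\begin{equation}\label{normal}
y_i=c_iv_i\ \text{ (no summation)},\qquad |c_1|=|c_2|=|c_3|\ne0,\qquad c_1+c_2+c_3=0 .
\end{equation}
Any two of the $c_i$ are independent over $\mathbb R$. Consequently the vectors
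$qy_i$, $q\in\mathbb H$, span the tangent space over $\mathbb R$.

\emph{Step 2. $N_{ia}=0$ for $a\ge6$.} For such $a$,
$N_{ia}X=\beta(X)y_i+\beta'(X)Jy_i$ with $\beta=\theta_{a4}$ and $\beta'=\theta_{a5}$.
Equation \eqref{orth} for $b=6$ and $b=4$ gives
\[
\la\beta-J\beta',\gamma_6qy_i\ra=0,\qquad\la\beta+J\beta',\gamma_4qy_i\ra=0 .
\]
By Step 1, $\beta=\beta'=0$. Now \eqref{dcon} shows that $N_{i5}=JN_i$, where
$N_i=N_{i4}$.

\emph{Step 3. $N_i=0$.} The complex linear endomorphisms have the orthogonal basis
$q$, $qJ$, $q\gamma_b$, $q\gamma_bJ$, where $q\in\{1,I_1,I_2,I_3\}$ and $b\ge6$. By
\eqref{orth} for $a=4,5$, the complex linear part of $N_i$ has the form
$d_i+d_{ik}I_k$ with complex coefficients. The condition $Y^+=0$ says that $d_{ik}$ is
skew-symmetric, and then $I_iN_i=0$ gives $d_{ik}=-\frac12\ve_{ikm}d_m$.

In the rest of this step there is no summation convention. Write
$N_iX=\sum_{r=0}^3n_{ir}(X)v_r$, where the $n_{ir}$ are real linear and complex
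valued. For $X=\sum_rX_rv_r$ the complex linear part of $n_{ii}$ is
\begin{equation}\label{lin}
d_iX_i-\tfrac12\sum_{j\ne i}d_jX_j .
\end{equation}
Differentiating $G^0=0$ shows that $(N_iX,y_j)+(y_i,N_jX)$ is a multiple of
$\delta_{ij}$, that is,
\begin{equation}\label{herm}
\bar c_jn_{ij}+c_i\bar n_{ji}=\delta_{ij}\,\phi
\end{equation}
for some 1-form $\phi$. The equation $\sum_iI_iN_i=0$ reads
\begin{equation}\label{comp}
\sum_in_{ii}=0,\qquad n_{m0}+\sum_{i,j}\ve_{ijm}n_{ij}=0 .
\end{equation}
By \eqref{herm}, the real part of $n_{ii}/c_i$ does not depend on $i$. The only real
linear relations among the $c_i$ are the multiples of $c_1+c_2+c_3=0$. So by
\eqref{comp} the imaginary part does not depend on $i$ either, and $n_{ii}=c_i\tau$
for a single form $\tau$. Comparing the coefficients of $X_i$ in \eqref{lin} for
$n_{ii}$ and $n_{jj}$, $j\ne i$, we get $d_i/c_i=-d_i/(2c_j)$. As $|c_i|=|c_j|$, this
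gives $d_i=0$.

Thus $N_i$ is antilinear. For $i\ne j$ the two terms of \eqref{herm} are respectively
antilinear and linear, so $n_{ij}=0$. Then $n_{m0}=0$ by \eqref{comp}. Hence
$N_iX=\tau(X)y_i$ with $\tau$ antilinear, that is,
$N_iX=\la z,X\ra y_i+\la z,JX\ra Jy_i$ for some vector $z$. Finally \eqref{orth} gives
$0=N_i(q\gamma_4)=2\la z,\gamma_4qy_i\ra$, so $z=0$ by Step 1.

\emph{Step 4. The contradiction.} We have shown that $\tn x=0$ on $U$, so the
curvature of $\tn$ annihilates $x$. Since $G^0=0$, we have $p=0$ and $h^0=0$. By
\eqref{mu} and \eqref{K2},
\[
[\Theta_{ab}+\mu_{ab}]_{kl}=0,\qquad
[\Theta_{ij}+\mu_{ij}]_{kl}=(\lambda+\tfrac16\rho)\,\ve_{ijm}\ve_{klm}.
\]
If $\lambda+\frac16\rho\neq0$ at a point of $U$, then $x$ is annihilated there by all
of $sp(1)$. This is impossible, because $-1\in Sp(1)$ acts on
$TM\otimes\mathbb Q\otimes\mathbb P$ as $-1$. So $\lambda=-\frac16\rho$ on $U$.

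On the other hand, $Y$ and $Z$ vanish on $U$, so $V_2$ is an equivariant cubic
polynomial in $x$. It is therefore $\tn$-parallel, and $\dv V_2=0$ by \eqref{div}.
Proposition~\ref{second} now gives
\[
0=\lambda\rho+\tfrac13\rho^2+2|G|^2\ge\tfrac16\rho^2>0,
\]
a contradiction.
\end{proof}

\subsection{The quaternionic Goldberg conjecture}

We denote by $B_r$ the geodesic ball of radius $r$ about a fixed point.

\begin{thrm}\label{main}
Let $(M,g,\mathbb Q)$ be a complete eight dimensional almost quaternion hermitian
manifold with $d\Omega=0$ and $Ric=\lambda g$, $\lambda\in\mathbb R$. Suppose that one
of the following conditions holds:
\begin{itemize}
\item[a)] $M$ is compact or, more generally, has finite volume;
\item[b)] $\lambda=0$ and $\vol(B_r)=O(r^4)$ as $r\to\infty$.
\end{itemize}
Then $\Omega$ is parallel, i.e., $(M,g,\mathbb Q)$ is quaternionic K\"ahler.
\end{thrm}

\begin{proof}
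By Proposition~\ref{equal} it suffices to show that the right hand side of
\eqref{keyeq} vanishes. For compact $M$ this follows by integration.

In general, let $\mathcal E=|Y|^2+|Z|^2+\rho^2$, and let $C$ denote constants
independent of $r$. The definitions of $V_1,V_2$, together with \eqref{K1} and
\eqref{F}, show that
\[
|V_1|+|V_2|\le C|x|\,(|Y|+|Z|+|x|^2)\le C\mathcal E^{3/4}.
\]
Proposition~\ref{second} and $|h|^2\geq\frac13\rho^2$ give
\[
\dv V_2\ge\tfrac13\mathcal E+\lambda\rho\ge\tfrac16\mathcal E-\tfrac32\lambda^2 .
\]
Let $0\le\eta\le1$ be a Lipschitz function equal to $1$ on $B_r$ and to $0$ outside
$B_{2r}$, with $|d\eta|\le1/r$. Multiply the last inequality by $\eta^4$ and integrate
by parts:
\[
\tfrac16\int\eta^4\mathcal E\le\tfrac32\lambda^2\vol(B_{2r})
+C\int|d\eta|\,(\eta^4\mathcal E)^{3/4}.
\]
Young's inequality yields $\int\eta^4\mathcal E\le C(\lambda^2+r^{-4})\vol(B_{2r})$.
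Under either hypothesis the right hand side is bounded as $r\to\infty$, so
$\mathcal E$ is integrable. By H\"older's inequality,
\[
\int\eta\,\dv(V_2-V_1)\le C\Big(\int_{M\setminus B_r}\mathcal E\Big)^{3/4}
\big(r^{-4}\vol(B_{2r})\big)^{1/4}\longrightarrow0 .
\]
Since $\dv(V_2-V_1)\ge0$ by Theorem~\ref{key}, it vanishes identically.
\end{proof}

\begin{rmrk}
Theorem~\ref{tube} shows that the volume condition in a) cannot be dropped when
$\lambda<0$. The product of four hyperbolic planes has compact quotients, but by
Theorem~\ref{main} the structure of Section~\ref{poly} descends to no quotient of
finite volume. For $\lambda>0$ a complete manifold is compact by Myers' theorem.
\end{rmrk}

For $\lambda=0$ there are local examples by Proposition~\ref{flat}. Our argument does
not cover complete Ricci-flat manifolds with faster than quartic volume growth, and we
leave this case open.

\medskip
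\textbf{Question.} Is every complete Ricci-flat almost quaternion hermitian eight
manifold with closed fundamental four form quaternionic K\"ahler?

\end{document}
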